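\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalH}{\mathcal{H}}
\newcommand{\CalO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gr}{\mathrm{Gr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Holomorphic forms on Milnor fibres]
{Holomorphic forms on the Milnor fibres of the braid and monomial arrangements}
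\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rank-one local systems of finite order on the space of $n$
distinct nonzero complex numbers, whose monodromy around every diagonal is
the same nontrivial root of unity of prime power order. For all $n$, we
determine the part of their cohomology of Hodge type $(p,0)$ in every degree
$p\leq n-3$. With one exception, which reduces to forms of top degree, this
part has dimension at most one, and we give a closed formula for the
differential form which spans it. As a consequence we find all holomorphic
forms below the top degree on the compactified Milnor fibre of the braid
arrangement, for every monodromy eigenvalue of prime power order, and we
obtain a similar result for the other infinite families of reflection
arrangements. The proof transports a form around loops in the boundary of
the moduli space of pointed rational curves.
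\end{abstract}
\maketitle

\section{Introduction}
Let $n$ be a positive integer, and let
\[ T(1,n):=\{(z_1,\cdots,z_n)\in(\C^\times)^n\,|\,z_i\neq z_j
\text{ for }i\neq j\}. \]
Write $\Delta=\prod_{i<j}(z_i-z_j)$. Rational numbers $a_1,\cdots,a_n,c$
determine a multivalued function
\[ \Phi:=z_1^{-a_1}\cdots z_n^{-a_n}\Delta^{-c}. \]
The products $\Phi\alpha$, where $\alpha$ is a regular differential form on
$T(1,n)$, make up the de Rham complex of a rank-one local system $\CalL$.
When $c$ is an integer, Henderson \cite{henderson} found a basis of
$H^\bullet(T(1,n),\CalL)$ consisting of explicit forms, and described the
action of the symmetric group on it. His method depends on the fact that
$\CalL$ then becomes trivial on a cover which is again a hyperplane
complement.

This paper is about the case where $c$ is not an integer. We normalize so
that $0<c<1$ and $0<a_i\leq1$. This case contains a well known open problem,
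that of computing the cohomology of the Milnor fibres of the braid
arrangement and of the reflection arrangements of the monomial groups
$G(r,1,n)$ and $G(r,r,n)$. Indeed, the nontrivial monodromy eigenspaces of
these fibres are governed by direct sums of the local systems $\CalL$.

The first cohomology of these Milnor fibres was found by M\u{a}cinic,
Papadima and Popescu \cite{mpp} and Dimca \cite{dimca}, and explicit
$1$-forms in rank three were given by Dimca and Sticlaru \cite{ds}. In
higher degrees there are calculations in small rank or for special
eigenvalues (\cite{denham}, \cite{dimcalehrer}, \cite{lehrerzhang}), and
vanishing theorems when $n$ is large compared with the degree
(\cite{settepanella}, \cite{millertosteson}, \cite{ma}). The multiplicities
of the trivial and sign characters of $S_n$ are known from the cohomology of
Artin groups (\cite{dps}, \cite{cms}). The mixed Hodge structure was studied
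by Dimca and Lehrer \cite{dimcalehrer}, and Lehrer and Zhang
\cite{lehrerzhang} single it out, together with the monodromy, as the main
matter left open by their work.

We will compute one edge of this Hodge structure, for all $n$. Call
$\Phi\alpha$ \textbf{holomorphic} if it becomes a regular form on a smooth
compactification of a finite cover of $T(1,n)$, and write $\CalH^p(n;a_i;c)$
for the space of holomorphic $p$-forms. By \cite{deligne} such forms are
closed, and $\CalH^p(n;a_i;c)$ is the part of $H^p(T(1,n),\CalL)$ of Hodge
type $(p,0)$. Its complex conjugate is the piece $\Gr_F^0$ of the cohomology
of the dual local system. For a Milnor fibre, the dimensions of these spaces
add up to the birational invariants $h^{p,0}$. In degree one, holomorphic
forms and their conjugates account for the whole of the nontrivial
eigenspaces (\cite{dp}), so the problem extends that of \cite{mpp} and
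\cite{dimca} to all degrees.

There are no holomorphic forms of degree $n$, and those of degree $n-1$ are
simply polynomials with prescribed vanishing orders (Lemma \ref{toplemma}).
In lower degrees we construct a nonzero holomorphic $p$-form $\theta$
whenever
\begin{equation} \label{listeqn}
c=\frac{2}{N},\qquad a_1=\cdots=a_n=\frac{N+1-b}{N},\qquad
n=kN+\epsilon b,\qquad p=n-2k-\epsilon,
\end{equation}
for integers $N\geq3$, $1\leq b\leq N-1$, $k\geq0$ and $\epsilon\in\{0,1\}$
(Proposition \ref{thetaprop}). For instance, if $N=3$, $b=1$ and $n=3k$,
then up to a scalar
\[ \theta=\Delta^{-2/3}\sum_{|K|=k}\pm\,\Delta_{K^c}\,\Delta_K^2\,
\bigwedge_{i\in K}dz_i, \]
where $\Delta_K$ is the Vandermonde product in the variables indexed by
$K\subseteq\{1,\cdots,n\}$.

The main result (Theorem \ref{mainthm}) is that \emph{if the denominator of
$c$ is a prime power, then every holomorphic form of degree $p\leq n-3$ is a
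multiple of one of the forms $\theta$}. The only exception is the case where
all $a_i=1$, $p=n-3$ and $c(n-1)\in\Z$; there the forms are pulled back from
forms of top degree on a smaller space. No symmetry is assumed in this
statement. That the $a_i$ must be equal, and that only a one-dimensional
representation of $S_n$ can occur, are parts of the conclusion. For the
Milnor fibre of the braid arrangement this gives every holomorphic form
below the top degree whose eigenvalue has prime power order (Corollary
\ref{braidcor}). The monomial arrangements are treated in Corollary
\ref{monomialcor}.

These results do not determine the Betti numbers, since they say nothing
about Hodge types $(p,q)$ with $p,q>0$. Moreover, the classification is not
proved when the denominator of $c$ has two distinct prime factors, and in
degree $n-2$ we obtain only an upper bound when $cn\in\Z$.

The proof takes place on the Deligne--Mumford compactification of
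$T(1,n)/\C^\times$. The idea of detecting classes on the boundary of a
moduli space is due to Arbarello and Cornalba \cite{ac}; it has been applied
to holomorphic forms in higher genus in \cite{bf} and \cite{clpw}. The new
step is the following. Take a smallest set of points whose collision gives a
boundary divisor on which our form is nonzero. When the denominator of $c$
is a prime power, the resulting cluster has trivial monodromy around each
remaining point. Since $\PP^1$ has no holomorphic $1$-forms, the cluster can
be moved up to any other point, exchange one of its members for that point,
and move away again, all without changing the restricted form. Three such
exchanges make a loop, and the loop forces the form to be symmetric up to
sign.

Section 2 contains the necessary estimates for symmetric polynomials, and
Section 3 the geometric preliminaries. The forms $\theta$ and the
classification are in Section 4, and the Milnor fibres in Section 5.

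\section{Polynomials vanishing on diagonals}
Fix integers $N\geq3$ and $1\leq b\leq N$. Let
$\kappa_1\leq\kappa_2\leq\cdots$ be the sequence in which each of
$0,2,4,\cdots$ occurs $b$ times and each of $1,3,5,\cdots$ occurs $N-b$
times, and set $\phi_b(s):=\kappa_1+\cdots+\kappa_s$.

\begin{lemma} \label{philemma}
For all $s\geq0$ we have $\phi_b(s)\geq s(s-b)/N$, with equality if and only
if $s\equiv0$ or $b\pmod N$.
\end{lemma}
\begin{proof}
Summation gives $\phi_b(kN)=k(kN-b)$ and $\phi_b(kN+b)=k(kN+b)$, which are
the asserted equalities. Between two consecutive such values of $s$, the
left-hand side is linear and the right-hand side is strictly convex.
\end{proof}

If $b<N$, define $e_1,\cdots,e_{N-2}$ by $e_\nu=0$ for $\nu<b$ and $e_\nu=1$
for $\nu\geq b$. For nonnegative integers $s_0,\cdots,s_{N-2}$, set
\[ f_b(s_0,\cdots,s_{N-2}):=\binom{s_0}{2}
+\sum_{\nu=1}^{N-2}s_\nu(s_\nu-1+e_\nu). \]

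\begin{lemma} \label{minlemma}
Suppose that $b<N$. The minimum of $f_b$ on tuples with sum $s$ is
$\phi_b(s)$. If $s=kN+\epsilon b$ with $\epsilon\in\{0,1\}$, it is attained
only at
\begin{equation} \label{sizeseqn}
s_0=2k+\epsilon,\qquad s_\nu=k+\epsilon(1-e_\nu)\quad(1\leq\nu\leq N-2).
\end{equation}
\end{lemma}
\begin{proof}
The value of $f_b$ is the sum of the first $s_0$ terms of the sequence
$0,1,2,\cdots$ and the first $s_\nu$ terms of each sequence
$e_\nu,e_\nu+2,e_\nu+4,\cdots$. Merging these $N-1$ sequences gives
$(\kappa_i)$, whence the first claim. If $s=kN+\epsilon b$, the $s$ smallest
terms are exactly those less than $2k+\epsilon$, whence the second.
\end{proof}

The next lemma is the easy half of the known description, by difference
conditions, of the symmetric polynomials vanishing on a diagonal (see
\cite{fs} and \cite{fjmm}). We include the short proof. Vanishing conditions
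involving more variables than are present are regarded as empty.

\begin{lemma} \label{gordonlemma}
Let $\ell\geq1$, and let $P$ be a nonzero symmetric polynomial in
$z_1,\cdots,z_m$ which vanishes whenever $\ell+1$ of the variables are
equal. Then $P$ contains a monomial whose exponents $d_1\leq\cdots\leq d_m$
satisfy $d_{s+\ell}\geq d_s+2$ for all $s\leq m-\ell$.
\end{lemma}
\begin{proof}
Among the monomials of $P$ with weakly increasing exponents, take the one
for which $(d_1,\cdots,d_m)$ is lexicographically least. Suppose that
$d_{s+\ell}\leq d_s+1$. Put $z_s=\cdots=z_{s+\ell}=x$, and consider the
coefficient of the image of our monomial. It receives contributions from the
monomials with the same exponents outside the positions $s,\cdots,s+\ell$
and the same total exponent in these positions. Any multiset of $\ell+1$
exponents with this total, other than $\{d_s,\cdots,d_{s+\ell}\}$, contains
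either a number less than $d_s$ or more copies of $d_s$. By minimality such
monomials do not occur in $P$. So the coefficient is a positive integer
multiple of that of our monomial, contradicting the vanishing of $P$.
\end{proof}

\begin{proposition} \label{degreeprop}
Let $P$ be a nonzero homogeneous symmetric polynomial in $m$ variables.
\begin{enumerate}
\item If $P$ vanishes whenever $\ell+1$ variables are equal, then
$\deg P\geq m(m-\ell)/\ell$.
\item If $m\geq b$, and $P$ vanishes whenever $N$ variables are equal and
whenever $b$ variables are zero, then $\deg P>m(m-b)/N$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), Lemma \ref{gordonlemma} gives
$\deg P\geq\sum_{s=1}^m2\lfloor(s-1)/\ell\rfloor$. This sum equals
$m(m-\ell)/\ell$ when $\ell\mid m$ and is linear in $m$ between consecutive
multiples of $\ell$, so (1) follows by convexity.

In (2), apply Lemma \ref{gordonlemma} with $\ell=N-1$. The resulting
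monomial also satisfies $d_b\geq1$. We claim that $d_s\geq\kappa_{s+1}$ for
all $s\leq m$. This is clear for $s<N$, and for $s=N$ we have
$d_N\geq d_1+2\geq\kappa_{N+1}$. For $s>N$ it follows by induction from
$d_s\geq d_{s-N}+2$. Since $\kappa_1=0$ and $\kappa_{m+1}\geq1$, we get
$\deg P\geq\phi_b(m)+1$, and Lemma \ref{philemma} finishes the proof.
\end{proof}

\section{Twisted forms on moduli spaces of rational curves}
A rational differential form on a smooth projective complex variety is
regular if and only if its pull-back under a generically finite dominant
rational map from another smooth projective variety is regular. So the
following definition does not depend on any choices.

\begin{definition}
A \textbf{twisted form} on a smooth connected variety $M$ is the product of
a regular differential form and a root of an invertible regular function. It
is \textbf{holomorphic} if its pull-back is a single-valued regular form on
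some smooth projective variety $Y$ with a generically finite dominant
rational map to $M$.
\end{definition}

\begin{lemma} \label{fibrelemma}
Let $g:M\to M'$ be a smooth morphism which is a topological fibre bundle,
with fibres complements of finite sets in $\PP^1$. Let $t$ be a nonzero
holomorphic twisted form on $M$, whose monodromy is nontrivial around at
most two punctures of a fibre. Then the monodromy of $t$ along the fibres is
trivial, and $t$ is the pull-back of a holomorphic twisted form on $M'$.
\end{lemma}
\begin{proof}
Let $Y$ be a smooth projective compactification of the cyclic cover defined
by the monodromy of $t$, chosen so that it maps to a compactification of
$M'$. A component $C$ of a general fibre of this map is a cover of $\PP^1$
with at most two branch points, so $C\cong\PP^1$. The bundle $\Omega^p_Y|_C$
contains the trivial bundle $g^*\Omega^p_{M'}|_C$, and the quotient is a sum
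of copies of $\CalO(-2)$. Hence $t$ is a constant section of
$g^*\Omega^p_{M'}$ along $C$. It is therefore unchanged by continuation
around loops in a fibre, and is the pull-back of a twisted form on $M'$.
That form is holomorphic, as one sees by restricting $t$ to a smooth ample
divisor of $Y$.
\end{proof}

Now let $S$ be a finite set with $|S|\geq2$. Let $M_S$ be the space of
tuples $(z_i)_{i\in S}$ of distinct complex numbers modulo translation and
scaling, and let $X_S:=\Mbar_{0,S\cup\{\infty\}}$ be its Deligne--Mumford
compactification. This is a smooth projective variety of dimension $|S|-2$.
We use the following standard facts (see \cite{keel}). The boundary of $X_S$
has simple normal crossings. Its components $D_A$ are indexed by the proper
subsets $A\subset S$ with $|A|\geq2$, and $D_A\cong X_A\times X_{S/A}$,
where $S/A$ is obtained from $S$ by collapsing $A$ to one element $[A]$. The
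$D_A$ generate the Picard group, and for distinct $i,j,l\in S$ there is a
linear equivalence
\begin{equation} \label{keeleqn}
\sum_{i,l\in A,\ j\notin A}D_A\ \sim\sum_{i,j\in A,\ l\notin A}D_A.
\end{equation}

Suppose that a \textbf{weight} $a_{ij}\in\Q$ is attached to each unordered
pair in $S$. Let $a_A$ be the sum of the weights of the pairs contained in
$A$. The set $A$ inherits weights by restriction, and $S/A$ by the rule
$a_{[A]j}=\sum_{i\in A}a_{ij}$.

\begin{definition}
Let $\Phi_S:=\prod_{\{i,j\}}(z_i-z_j)^{-a_{ij}}$. Define $\CalH^p(S)$ to be
the space of holomorphic twisted $p$-forms on $M_S$ whose pull-back to the
configuration space has the form $\Phi_S\alpha$ with $\alpha$ regular.
\end{definition}

This space is zero unless $a_S\in\Z$. A permutation $w$ of $S$ which
preserves the weights acts on it by
$\Phi_S\alpha\mapsto\Phi_S\,w(\alpha)$. This agrees with the geometric
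action of $w$ up to a constant factor, coming from the choice of a branch of
$\Phi_S$. A form is \textbf{alternating} under a symmetric group if that
group acts on it by the sign character.

If $a_S\in\Z$ and we set $a_{i\infty}:=-\sum_ja_{ij}$, the monodromy of
these forms as one marked point $i$ circles another marked point $j$ is
$\exp(-2\pi\sqrt{-1}\,a_{ij})$, for all $i,j\in S\cup\{\infty\}$. So if
$|S|\geq3$, Lemma \ref{fibrelemma} applies to the map which forgets any
marked point having at most two non-integral weights.

Near a general point of $D_A$, take local coordinates of which one, say $u$,
defines $D_A$. Write a twisted form as $t=\beta+\frac{du}{u}\wedge\gamma$,
where $\beta$ and $\gamma$ do not involve $du$. Let $\ord_A(t)$ be the least
exponent of $u$ occurring in $\beta$ or $\gamma$. If $\ord_A(t)\geq0$, call
$\gamma|_{u=0}$ the \textbf{residue} of $t$. Both may be computed on the
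blow-up of $\C^S$ along the subspace where the $z_i$, $i\in A$, are equal.
In particular, if $\alpha$ has polynomial coefficients, then
$\ord_A(\Phi_S\alpha)+a_A$ is the least degree occurring in $\alpha$ when
linear coordinates normal to that subspace, and their differentials, are
given degree $1$.

\begin{lemma} \label{locallemma}
A twisted form $t=\Phi_S\alpha$ on $M_S$ is holomorphic if and only if,
along every $D_A$, its order is nonnegative and its residue is zero.
\end{lemma}
\begin{proof}
By Kawamata's covering lemma \cite[Proposition 4.1.12]{lazarsfeld}, there is
a finite surjection $f:Y\to X_S$, with $Y$ smooth and projective, whose
ramification indices over the boundary are divisible by the order of the
monodromy of $t$. After a further \'etale cover, $f^*t$ is single-valued. It
is regular if and only if it is regular at the general point of each
component of each $f^{-1}(D_A)$. There $f$ has the form $u=v^e$, so that
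$u^s=v^{es}$ and $u^s\,du/u=ev^{es-1}dv$. These are regular exactly when
$s\geq0$ and $s>0$ respectively.
\end{proof}

Let $\Omega_S$ be the contraction of $\bigwedge_{i\in S}dz_i$ with the two
vector fields $\sum\partial/\partial z_i$ and
$\sum z_i\,\partial/\partial z_i$.

\begin{lemma} \label{toplemma}
The space $\CalH^{|S|-2}(S)$ consists of the forms $\Phi_SP\,\Omega_S$,
where $P$ is a translation-invariant regular function on the configuration
space, homogeneous of degree $a_S-|S|+1$, such that
\[ \ord_A(P)>a_A-|A|+1\quad\text{for every boundary divisor }D_A. \]
If $|S|\geq3$ and all weights are positive, such a $P$ is a polynomial.
\end{lemma}
\begin{proof}
The invariance and homogeneity say that the form descends to $M_S$. A form
of top degree has $\beta=0$, so it is holomorphic if and only if all its
orders are positive; and $\ord_A(\Omega_S)=|A|-1$. For the last statement,
take $|A|=2$.
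\end{proof}

Let $t\in\CalH^p(S)$. If $a_A\in\Z$, then $t$ has no monodromy around $D_A$
and is regular at its general point, so it restricts to a twisted form on
$M_A\times M_{S/A}$. The restriction is holomorphic, since it becomes
regular on a resolution of a component of $f^{-1}(D_A)$. By the K\"unneth
formula it is an element
\[ t|_A\in\bigoplus_{p'+p''=p}\CalH^{p'}(A)\otimes\CalH^{p''}(S/A). \]
The linear map $t\mapsto t|_A$ is well defined up to a nonzero constant.
Being given by taking the leading term of $\alpha$, it commutes with the
weight-preserving permutations of $A$ and of $S\setminus A$. If
$a_A\notin\Z$ we set $t|_A=0$; in that case $\ord_A(t)>0$, so $f^*t$ does
restrict to zero on $f^{-1}(D_A)$. If $A\subset B$ and $a_A,a_B\in\Z$, then
$t$ is regular near a general point of $D_A\cap D_B$, and its restriction to
this intersection may be computed through either divisor.

\begin{proposition} \label{positiveprop}
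Let $0\neq t\in\CalH^p(S)$ with $p<|S|-2$. There is a homomorphism
$\lambda:\mathrm{Pic}(X_S)\to\mathbb{R}$ such that $\lambda(D_A)\geq0$ for
all $A$, with strict inequality exactly when $t|_A\neq0$. Moreover,
$t|_A\neq0$ for some $A$.
\end{proposition}
\begin{proof}
Take $f:Y\to X_S$ as above, and a K\"ahler form $h$ on $X_S$ representing an
ample class. Define
\[ \lambda(D):=(\sqrt{-1})^{p^2}\int_Yf^*t\wedge\overline{f^*t}\wedge
f^*\bigl(h^{|S|-3-p}\wedge c_1(D)\bigr). \]
This is well defined because $f^*t$ is closed. The number $\lambda(D_A)$ is
a sum, with positive multiplicities, of the integrals of
$(\sqrt{-1})^{p^2}f^*t\wedge\overline{f^*t}\wedge f^*h^{|S|-3-p}$ over the
components of $f^{-1}(D_A)$. Since $f$ is finite, $f^*h$ is a K\"ahler form
on a dense open subset of each component. So each integrand is a positive
multiple of the squared norm of the restriction of $f^*t$, which proves the
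first assertion. For the same reason $\lambda$ is positive on the class of
$h$. As the $D_A$ generate the Picard group, some $\lambda(D_A)$ is nonzero.
\end{proof}

\section{Holomorphic forms on $T(1,n)$ with coefficients in a local system}
We return to the rational numbers $0<a_i\leq1$ and $0<c<1$ of the
Introduction. Let $I=\{1,\cdots,n\}$ and $S=I\cup\{0\}$, with weights
$a_{0i}=a_i$ and $a_{ij}=c$ for $i,j\in I$. Setting $z_0=0$ identifies $M_S$
with $T(1,n)/\C^\times$, and Lemma \ref{fibrelemma} shows that
\[ \CalH^p(n;a_i;c)=\CalH^p(S). \]
For $K\subseteq I$, write $z_K=\prod_{i\in K}z_i$,
$\Delta_K=\prod_{i<j\text{ in }K}(z_i-z_j)$, and
$dz_K=\bigwedge_{i\in K}dz_i$, with the factors in increasing order.

We begin with the construction, which makes no assumption on the prime
factors of $N$.

\begin{definition}
Suppose that \eqref{listeqn} holds. Choose a decomposition
$I=I_0\sqcup I_1\sqcup\cdots\sqcup I_{N-2}$ whose parts have the sizes
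\eqref{sizeseqn}, and define
\[ \eta:=\sum_{w\in S_n}\sgn(w)\,w\Bigl(z_{I_0}\Delta_{I_0}
\prod_{\nu=1}^{N-2}z_{I_\nu}^{e_\nu}\Delta_{I_\nu}^2\cdot
dz_{I\setminus I_0}\Bigr),\qquad\theta:=\Phi\eta. \]
\end{definition}

Symmetrized products of squared Vandermonde determinants, like those in the
coefficients of $\eta$, are known in physics as Read--Rezayi states
(\cite{rr}, \cite{cgt}). Polynomial forms with related vanishing properties
are studied in \cite{dlm}.

\begin{proposition} \label{thetaprop}
The form $\theta$ is a nonzero alternating element of $\CalH^p(n;a_i;c)$.
\end{proposition}
\begin{proof}
It is clearly alternating and of degree $p$. The coefficient of
$dz_{I\setminus I_0}$ in $\eta$ is a positive multiple of
$z_{I_0}\Delta_{I_0}$ times the symmetrization of
$\prod_\nu z_{I_\nu}^{e_\nu}\Delta_{I_\nu}^2$. This symmetrization is
positive at distinct positive real numbers, so $\eta\neq0$.

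For $L\subseteq I$, let $J_L$ be the ideal of $\C[z_1,\cdots,z_n]$ generated
by the products $\prod_\nu z_{L_\nu}^{e_\nu}\Delta_{L_\nu}^2$, for all
decompositions $L=L_1\sqcup\cdots\sqcup L_{N-2}$ into possibly empty parts.
Note that $J_{L'}\subseteq J_L$ if $L\subseteq L'$. Fix a nonempty subset
$B\subseteq I$, of size $s$. Call a polynomial form \textbf{admissible} if
it is alternating under $\Sym(B)$ and the coefficient of each $dz_K$ lies in
$J_{B\cap K}$. Call it \textbf{strongly admissible} if that coefficient even
lies in $z_{B\setminus K}J_{B\cap K}$. The coefficient is antisymmetric in
the variables indexed by $B\setminus K$, which do not occur in the
generators of $J_{B\cap K}$. By antisymmetrizing, we see that it lies in
\begin{equation} \label{idealeqn}
\Delta_{B\setminus K}J_{B\cap K},\quad\text{respectively}\quad
z_{B\setminus K}\Delta_{B\setminus K}J_{B\cap K}.
\end{equation}
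The form $\eta$ is strongly admissible. Admissibility is preserved by
contraction with any $\Sym(B)$-invariant polynomial vector field, and strong
admissibility is preserved by contraction with
$E_B:=\sum_{i\in B}z_i\,\partial/\partial z_i$.

First grade forms by their degree in the $z_i$ and $dz_i$ for $i\in B$. By
\eqref{idealeqn}, a strongly admissible form is a sum of terms, each
attached to a tuple $(s_0,\cdots,s_{N-2})$ with sum $s$, having degree at
least $s+f_b(s_0,\cdots,s_{N-2})$ and containing $s-s_0$ of the
differentials $dz_i$, $i\in B$. By Lemmas \ref{philemma} and \ref{minlemma},
all degrees which occur are at least
\[ s+\frac{s(s-b)}{N}=a_{B\cup\{0\}}. \]
Moreover, by the uniqueness in Lemma \ref{minlemma}, the number of such
differentials in a term of degree exactly $a_{B\cup\{0\}}$ is determined by
$s$. Contraction with $E_B$ preserves the degree and strong admissibility,
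but lowers this number by one. It therefore kills the component of $\eta$ of
degree $a_{B\cup\{0\}}$. For $B\neq I$, this says that $\theta$ has
nonnegative order and zero residue along $D_{B\cup\{0\}}$. For $B=I$, the
form $\eta$ is homogeneous of degree $a_S$ by the choice of the sizes of the
$I_\nu$. So $\theta$ is invariant under scaling and is killed by contraction
with the Euler field, which means that it descends to $M_S$.

Now let $s\geq2$. Write $z_i=x+y_i$ for $i\in B$, where $x$ is the mean of
these $z_i$, and grade forms by their degree in the $y_i$ and $dy_i$. An
admissible form $\beta$ can be written as $\beta'+dx\wedge\beta''$, where
$\beta'$ is obtained from $\beta$ by replacing $dz_i$ with $dy_i$ for
$i\in B$, and $\beta''$ is obtained in the same way from the contraction of
$\beta$ with $\sum_{i\in B}\partial/\partial z_i$. That contraction is also
admissible. By \eqref{idealeqn}, $\beta$ is thus a sum of terms having degree
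at least
\[ \binom{s_0}{2}+\sum_{\nu\geq1}s_\nu^2=f_1(s_0,\cdots,s_{N-2}) \]
and containing $s-s_0$ factors $dy_i$, for various tuples with sum $s$. As
before, all degrees are at least $s(s-1)/N=a_B$, and in degree $a_B$ the
number of factors $dy_i$ is determined by $s$. Contraction with
$\sum_{i\in B}y_i\,\partial/\partial z_i$ preserves the degree and
admissibility, and lowers this number. So it kills the component of $\eta$
of degree $a_B$. Thus $\theta$ has nonnegative order and zero residue along
$D_B$, and Lemma \ref{locallemma} completes the proof.
\end{proof}

We turn to the classification. The first step is to find the forms of top
degree which have a great deal of symmetry.

\begin{lemma} \label{clusterlemma}
Let $A\subseteq I$ have size $m\geq3$. If $\CalH^{m-2}(A)$ contains a
nonzero element fixed by the alternating group $\Alt(A)$, then $c=2/m$ and
this element is a multiple of $\Delta_A^{-c}\Omega_A$. In particular, it is
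alternating under $\Sym(A)$.
\end{lemma}
\begin{proof}
The element is the sum of two holomorphic forms
$\Delta_A^{-c}P_\pm\Omega_A$, with $P_+$ a symmetric and $P_-$ an
antisymmetric polynomial. Each has the form $\Delta_A^{-c'}P\,\Omega_A$ with
$P$ symmetric, where $(c',P)=(c,P_+)$ or $(c+1,\Delta_AP_-)$. Since $2/m<1$,
it suffices to show that if $P\neq0$, then $P$ is constant and $c'=2/m$.

By Lemma \ref{toplemma}, $\deg P=(m-1)(c'm/2-1)$, and for $2\leq s<m$ the
polynomial $P$ vanishes to order greater than $(s-1)(c's/2-1)$ where $s$
variables are equal. Let $\ell\geq1$ be the largest integer less than
$2/c'$. If $\ell+1<m$, then $P$ vanishes whenever $\ell+1$ variables are
equal, and (1) of Proposition \ref{degreeprop} gives the contradiction
\[ \deg P\geq m(m/\ell-1)>m(c'm/2-1)\geq\deg P. \]
Hence $c'<2/(m-1)$, which implies $\deg P<1$. So $\deg P=0$ and $c'=2/m$.
\end{proof}

\begin{lemma} \label{originlemma}
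Suppose that $c=2/N$ and all $a_i=(N+1-b)/N$, for integers $N\geq3$ and
$1\leq b\leq N$. The alternating part of $\CalH^{n-1}(S)$ is zero unless
$n=b<N$, in which case it is spanned by $\theta$.
\end{lemma}
\begin{proof}
If $n=1$, then $M_S$ is a point, and the condition $a_S\in\Z$ means that
$b=1$. Let $n\geq2$. By Lemma \ref{toplemma}, a nonzero alternating form
corresponds to a symmetric polynomial $P(z_1,\cdots,z_n)$ of degree
$n(n-b)/N$, so $n\geq b$. This polynomial vanishes whenever $N$ variables
are equal. If $n>b$, it also vanishes whenever $b$ variables are zero,
contradicting (2) of Proposition \ref{degreeprop}. So $n=b$ and $P$ is
constant, which forces $n<N$.
\end{proof}

Forms of lower degree are studied through the smallest collision which
detects them.

\begin{proposition} \label{smallestprop}
Let $0\neq t\in\CalH^p(S)$ with $p<n-1$.
\begin{enumerate}
\item There is a subset $A\subseteq I$ such that $t|_A\neq0$. Let $m$ be the
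least size of such a subset.
\item For every $m$-subset $A\subseteq I$ we have
$t|_A\in\CalH^{m-2}(A)\otimes\CalH^{p-m+2}(S/A)$.
\item We have $m\geq3$, $c\binom{m}{2}\in\Z$ and $c(m-1)\notin\Z$.
\item Suppose that $cm\in\Z$ and $m<n$. Then for every $m$-subset
$A\subseteq I$, the form $t|_A$ is the pull-back of an element
\[ \tau_A\in\CalH^{m-2}(A)\otimes\CalH^{p-m+2}(S\setminus A) \]
under the map which forgets $[A]$. If $\tau_A\neq0$, then
$\sum_{i\in A}a_i\in\Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{positiveprop}, $\lambda(D_A)>0$ for some $A\subset S$.
If $0\in A$, choose $i\in A\cap I$ and $j\in I\setminus A$, and apply
$\lambda$ to \eqref{keeleqn} with $l=0$. The left-hand side is positive, so
some term on the right is positive. This proves (1).

If $t|_A$ had a nonzero component of degree less than $m-2$ on the factor
$X_A$, Proposition \ref{positiveprop} applied to $A$ would give a proper
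subset $B\subset A$, with $a_B\in\Z$, such that $t$ is nonzero on
$D_A\cap D_B$. Then $t|_B\neq0$, contrary to the choice of $m$. This proves
(2).

Since some $t|_A$ is nonzero, $c\binom m2=a_A$ is an integer, and so
$m\geq3$. If $c(m-1)$ were an integer, the marked point $\infty$ of $X_A$
would have only integral weights. By Lemma \ref{fibrelemma}, $X_A$ would
then carry no holomorphic form of top degree, contradicting (2). This proves
(3).

In (4), the weight between $[A]$ and any $j\in I\setminus A$ is the integer
$cm$. So only the weights between $[A]$ and the two points $0,\infty$ can be
non-integral, and the first of these is $\sum_{i\in A}a_i$. Now apply Lemma
\ref{fibrelemma}.
\end{proof}

\begin{proposition} \label{altprop}
Suppose that $c=2/N$ and all $a_i=(N+1-b)/N$, for integers $N\geq3$ and
$1\leq b\leq N$. The alternating part of $\CalH^p(S)$ is zero unless $b<N$
and \eqref{listeqn} holds for some $k$ and $\epsilon$, in which case it is
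spanned by $\theta$.
\end{proposition}
\begin{proof}
We use induction on $n$. By Lemma \ref{originlemma} we may assume that
$p<n-1$. Let $t\neq0$ be alternating. By (2) of Proposition
\ref{smallestprop} and Lemma \ref{clusterlemma}, its number $m$ equals $N$.
By symmetry, $t|_A\neq0$ for every $N$-subset $A\subseteq I$. So restriction
to one fixed $D_A$ is injective on alternating forms.

If $n>N$, then $\tau_A$ is the product of $\Delta_A^{-c}\Omega_A$ and an
alternating form of degree $p-N+2$ for $n-N$ points. The claim follows from
the induction hypothesis and Proposition \ref{thetaprop}, since passing from
$(n-N,p-N+2)$ to $(n,p)$ increases $k$ by one.

If $n=N$, then $p=N-2$ and the space has dimension at most one. This is the
case $k=1$, $\epsilon=0$, and it remains to show that $b<N$. Since
$\lambda(D_I)>0$, relation \eqref{keeleqn} with $l=0$ gives a nonempty proper
subset $B\subset I$ with $t|_{B\cup\{0\}}\neq0$. This restriction has top
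degree. So $\CalH^{|B|-1}(B\cup\{0\})$ has a nonzero alternating element, and
$b<N$ by Lemma \ref{originlemma}.
\end{proof}

The next result is the exchange argument described in the Introduction. It
produces the symmetry which has so far been assumed.

\begin{proposition} \label{exchangeprop}
In the situation of (4) of Proposition \ref{smallestprop}, the following
hold.
\begin{enumerate}
\item We have $\tau_A\neq0$ for every $m$-subset $A\subseteq I$, and all the
$a_i$ are equal.
\item If $m\leq n-2$, then each $\tau_A$ is fixed by $\Alt(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B\subseteq I$ have size $m+1$. Then $a_B=c\binom m2+cm$ is an integer,
and all weights of the marked point $\infty$ of $X_B$ equal the integer
$-cm$. By Lemma \ref{fibrelemma}, $t|_B$ is the pull-back of a twisted form
$\rho_B$ on $M_{0,B}\times M_{S/B}$, under the map which forgets this marked
point.

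For $j\in B$, put $A=B\setminus\{j\}$, and compute the restriction of $t$ to
$D_A\cap D_B$ in two ways. Inside $D_A$, this intersection is the locus
where $[A]$ has collided with $j$. That is a section of the map forgetting
$[A]$, so the restriction is $\tau_A$. Inside $D_B$, it is the locus where
the point $\infty$ of $X_B$ has collided with $j$. That is a section of the
map forgetting $\infty$, so the restriction is $\rho_B$. Thus, up to a
nonzero constant, $\rho_B$ is obtained from $\tau_A$ by relabelling marked
points: $\infty\mapsto j$ in the first factor, and $j\mapsto[B]$ in the
second.

Comparing two elements of $B$, we obtain the following rule. Let $A$ be an
$m$-subset of $I$, and let $i\in A$, $j\in I\setminus A$. Then, up to a
nonzero constant, $\tau_{(A\setminus\{i\})\cup\{j\}}$ is obtained from
$\tau_A$ by the relabelling
\begin{equation} \label{exchangeeqn}
\infty\mapsto j,\ \ i\mapsto\infty\ \text{ in the first factor},\qquad
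j\mapsto i\ \text{ in the second}.
\end{equation}
Any two $m$-subsets are connected by such exchanges, so all $\tau_A$ are
nonzero. Hence $\sum_{i\in A}a_i\in\Z$ for all of them. As $0<m<n$, the $a_i$
are congruent modulo $\Z$, and therefore equal. This proves (1).

For (2), fix distinct $j,j'\in I\setminus A$. Given $i\in A$, exchange $i$
for $j$, then $j$ for $j'$, and finally $j'$ for $i$. This brings us back to
$A$. By \eqref{exchangeeqn}, the labels move as follows:
\[ \begin{array}{lll}
\text{first factor:}&\infty\mapsto j\mapsto\infty\mapsto i,\quad&
i\mapsto\infty\mapsto j'\mapsto\infty,\\
\text{second factor:}&j\mapsto i\mapsto i\mapsto j',&
j'\mapsto j'\mapsto j\mapsto j.
\end{array} \]
All other labels are fixed. So the line $\C\tau_A$ is stable under the
automorphism $(\infty\ i)\times(j\ j')$ of $M_A\times M_{S\setminus A}$, for
every $i\in A$. Since $(i\ i')=(\infty\ i)(\infty\ i')(\infty\ i)$, it is
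also stable under $(i\ i')\times(j\ j')$ for all distinct $i,i'\in A$. These
last elements generate a subgroup of $\Sym(A)\times\Sym(I\setminus A)$
isomorphic to $\Sym(A)$, which acts on the line by a character. Its
commutator subgroup is $\Alt(A)\times1$, and this acts trivially.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{mainthm}
Suppose that the denominator of $c$ is a prime power.
\begin{enumerate}
\item Let $p\leq n-3$, and exclude the case treated in (2). Then
$\CalH^p(n;a_i;c)$ is zero unless \eqref{listeqn} holds for some
$N,b,k,\epsilon$, in which case it is one-dimensional and spanned by
$\theta$.
\item If $n\geq3$, all $a_i=1$ and $c(n-1)\in\Z$, then
$\CalH^{n-3}(n;a_i;c)$ is isomorphic to the space
$\CalH^{n-3}(\{1,\cdots,n-1\})$ of forms of top degree described in Lemma
\ref{toplemma}.
\item For $n\geq2$, the space $\CalH^{n-2}(n;a_i;c)$ is zero unless
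$cn\in\Z$, and it always embeds in $\CalH^{n-2}(I)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $0\neq t\in\CalH^p(S)$ with $p<n-1$, and define $m$ as in Proposition
\ref{smallestprop}. The denominator of $c$ divides $m(m-1)$ but does not
divide $m-1$. Since it is a prime power, it divides $m$; that is, $cm\in\Z$.

If $m=n$, then $X_{S/I}$ is a point and $p=n-2$. If $m<n$, then some
$\tau_A$ is nonzero, so $p\leq(m-2)+(n-m-1)=n-3$. Thus $p=n-2$ if and only
if $m=n$, which proves (3).

Suppose that $m=n-1$. Then $S\setminus A=\{0,j\}$ for some $j$, and
$\tau_A\neq0$ forces $p=n-3$ and $a_j=1$. By (1) of Proposition
\ref{exchangeprop}, we are in the case treated in (2). In that case we may
forget first $0$ and then $\infty$, by Lemma \ref{fibrelemma}. What remains
is $M_{0,I}$, with all weights congruent to $c$. Renaming the marked point
$n$ as $\infty$, we obtain (2).

In the situation of (1), therefore, every nonzero $t$ has $m\leq n-2$. By
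Proposition \ref{exchangeprop} and Lemma \ref{clusterlemma}, we have
$c=2/m$. So $N:=m$ does not depend on $t$. The $a_i$ are equal and
$Na_i\in\Z$, so $a_i=(N+1-b)/N$ for some $1\leq b\leq N$. In particular
$S_n$ acts on $\CalH^p(S)$.

Fix an $N$-subset $A\subseteq I$. By the same two results, the map
$t\mapsto t|_A$ is injective on $\CalH^p(S)$, and its image consists of
forms which are alternating under $\Sym(A)$. So a transposition in $\Sym(A)$
acts as $-1$ on all of $\CalH^p(S)$. All transpositions in $S_n$ are
conjugate, so every element of $\CalH^p(S)$ is alternating. Part (1) now
follows from Proposition \ref{altprop}.
\end{proof}

\begin{example}
Let $n=3k$ with $k\geq3$. For $N=3$ there are two forms $\theta$ of degree
$k$, with $b=1$ and $b=2$. Their wedge product is a holomorphic $2k$-form
with $c=\frac13$ and all $a_i=\frac23$. By Theorem \ref{mainthm} it is a
scalar multiple of the form $\theta$ with $N=6$ and $b=3$. The latter does
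have degree $2k$, both for $k$ even ($\epsilon=0$) and for $k$ odd
($\epsilon=1$).
\end{example}

\section{Milnor fibres of reflection arrangements}
Let $Q$ be the defining polynomial of a central hyperplane arrangement, and
let $e=\deg Q$. The Milnor fibre $F=Q^{-1}(1)$ is a cyclic cover of the
projectivized complement, and its monodromy is multiplication by
$\exp(2\pi\sqrt{-1}/e)$. Write $H^{p,0}(F)_c$ for the space of regular
$p$-forms on a smooth compactification of $F$ on which the monodromy acts by
$\exp(2\pi\sqrt{-1}\,c)$. It consists of the holomorphic twisted forms
$Q^{-c}\alpha$, and its complex conjugate is an eigenspace of
$\Gr_F^0H^p(F,\C)$.

For the braid arrangement, let
$F_n:=\{z\in\C^n\,|\,\sum z_i=0,\ \Delta=1\}$, which has dimension $n-2$.

\begin{corollary} \label{braidcor}
Let $n\geq3$, and suppose that $0<c<1$ has prime power denominator. Set
$n'=n-1$ if $c(n-1)\in\Z$, and $n'=n$ otherwise.
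\begin{enumerate}
\item For $p<n'-2$, the space $H^{p,0}(F_n)_c$ is zero unless $c=2/N$ for a
divisor $N$ of $n'$ and $p=n'(N-2)/N$. In that case it is spanned by the
form $\theta$ with $b=1$.
\item $H^{n'-2,0}(F_n)_c$ is isomorphic to the space of
translation-invariant homogeneous polynomials of degree
$c\binom{n'}{2}-n'+1$ in $n'$ variables which, for $2\leq s<n'$, vanish to
order greater than $c\binom s2-s+1$ where $s$ variables are equal.
\item $H^{p,0}(F_n)_c=0$ for $p>n'-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $H^{p,0}(F_n)_c=\CalH^p(I)$. By Lemma \ref{fibrelemma}, this is
isomorphic both to $\CalH^p(n;a_i;c)$ with all $a_i=1$, and to
$\CalH^p(\{1,\cdots,n'\})$. Part (1) follows from the first description and
Theorem \ref{mainthm}. Parts (2) and (3) follow from the second and Lemma
\ref{toplemma}.
\end{proof}

The alternating sum $\sum_p(-1)^p\dim H^{p,0}(F)_c$ is, up to sign, one of
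the multiplicities in the spectrum of $Q$. Budur and Saito \cite{budursaito}
showed how to compute these from the intersection lattice. Part (1) supplies
every term of this sum but one, so it also determines the dimension of the
space in (2).

Finally let $r\geq2$ and $\delta\in\{0,1\}$, and let $F(r,\delta,n)$ be the
Milnor fibre of
\[ Q=(z_1\cdots z_n)^\delta\prod_{i<j}(z_i^r-z_j^r). \]
This is the reflection arrangement of $G(r,r,n)$ if $\delta=0$. If
$\delta=1$, it is that of $G(r,r',n)$ for any proper divisor $r'$ of $r$.

\begin{corollary} \label{monomialcor}
Suppose that $0<c<1$ has prime power denominator. Let $0\leq p\leq n-3$, and
write $n-p=2k+\epsilon$ with $\epsilon\in\{0,1\}$. If $N:=2/c$ is an
integer, set
\[ \mathcal{B}:=\{b\,|\,1\leq b\leq N-1,\ \ n=kN+\epsilon b,\ \
r(1-b)\equiv2\delta\!\!\pmod N\}, \]
and otherwise set $\mathcal{B}:=\emptyset$.
\begin{enumerate}
\item Except in the case treated in (2), $H^{p,0}(F(r,\delta,n))_c$ has a
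basis indexed by $\mathcal{B}$, obtained by substituting $z_i^r$ for $z_i$
in the corresponding forms $\theta$.
\item If $\delta=0$, $p=n-3$ and $c(n-1)\in\Z$, it is the direct sum of
$H^{n-3,0}(F_{n-1})_c$ and a space with such a basis indexed by
$\mathcal{B}\setminus\{1\}$.
\item $H^{n-2,0}(F(r,\delta,n))_c=0$ unless $cn\in\Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\varphi(z_1,\cdots,z_n)=(z_1^r,\cdots,z_n^r)$. As in
\cite[Section 4]{henderson}, decompose $\alpha$ under the Galois group of
$\varphi$, the diagonal matrices whose entries are $r$th roots of unity. Each
eigencomponent is a monomial times the pull-back of a rational form. Since
$Q^{-c}=(z_1\cdots z_n)^{-\delta c}\varphi^*(\Delta^{-c})$, the map
$\varphi^*$ gives an isomorphism
\[ \bigoplus_{(a_i)}\CalH^p(n;a_i;c)\cong H^{p,0}(F(r,\delta,n))_c, \]
where the sum is over all tuples with $0<a_i\leq1$ and $ra_i-\delta c\in\Z$.
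For $c=2/N$ and $a_i=(N+1-b)/N$, the last condition reads
$r(1-b)\equiv2\delta\pmod N$. Now apply Theorem \ref{mainthm}.
\end{proof}

\begin{example}
Take $p=1$ and $n\geq4$. The only nonzero space in Corollary
\ref{monomialcor} is the one with $n=4$, $\delta=0$ and $c=\frac23$, which
has dimension one. This agrees with \cite{mpp} and \cite{dimca}: among the
monomial arrangements of rank at least four, only those of the groups
$G(r,r,4)$ have nontrivial monodromy on $H^1$.
\end{example}

\begin{example}
Take the Coxeter arrangement of type $B_n$, so $r=2$ and $\delta=1$, and the
eigenvalue $-1$, so $N=4$. The congruence forces $b=2$. For even $n\geq6$,
there is thus exactly one anti-invariant holomorphic form of degree at most
$n-3$, up to a scalar, and its degree is $n/2$.
\end{example}

\begin{example}
Let $N\geq3$ be a prime power dividing $r$, and let $n=kN$ with $k\geq2$.
For the arrangement of $G(r,r,n)$ and $c=2/N$, the space $H^{p,0}(F)_c$ has
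dimension $N-1$ when $p=n-2k$, and is zero for every other $p\leq n-3$.
\end{example}

The hypothesis on the denominator of $c$ was used only once, to deduce that
$cm\in\Z$ in the proof of Theorem \ref{mainthm}. Without it the smallest
cluster need not be free to move; for instance, $c=\frac56$ allows $m=4$. We
do not know whether further holomorphic forms arise in this way.

\end{document}
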